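\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar \partial}}
\newcommand{\lab}{{\bar \lambda}}
\newcommand{\taub}{{\bar \tau}}
\DeclareMathOperator{\Ke}{Ker}
\DeclareMathOperator{\ad}{ad}

\title{Harmonic symmetries without the Hermitian identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Wilson, every compact Hermitian manifold carries a space of
harmonic forms with conjugation, Hodge, Serre, and hard Lefschetz dualities.
We give a short proof that uses neither the K\"ahler identities nor their
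Hermitian generalization. A count of degrees shows that this space is the
common kernel of the $\mathfrak{sl}(2,\CC)$-module of operators generated by
$\del$ and $\delb$.
\end{abstract}

\maketitle

\section{Introduction}

When a Hermitian metric is not K\"ahler, multiplication by the fundamental form
need not take harmonic forms to harmonic forms. Wilson \cite[Theorem 3.1]{Wi}
found a subspace on which it does, namely the kernel of an elliptic operator
$\square$ built from $\del$, $\delb$ and the torsion of the metric. This kernel
has the symmetries familiar from the K\"ahler case, including hard Lefschetz
duality.

The substance of that theorem is that the Lefschetz operator $L$ and its adjoint
$\La$ preserve $\Ke(\square)$. Wilson reads this off from a table of
commutators. The table rests on Demailly's identities \cite{De}
\[
[\La,\del]=i(\delb^*+\taub^*), \qquad\qquad [\La,\tau]=-2i\taub^*,
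\]
where $\tau$ is the torsion operator. The first of these is proved in \cite{De}
by a calculation in local coordinates, and the second is derived from it.
Identities of this kind have also been obtained by calculating with the
Lefschetz decomposition \cite{Wa,TW,CWAH}, and by calculating in the Clifford
bundle \cite{FH}. All proofs of the theorem that we know of pass through such
identities.

This note shows that the commutators need not be calculated. Consider all
iterated commutators of $\del$ and $\delb$ with $L$ and $\La$. Their common
kernel is automatically preserved by $L$ and $\La$. Those of positive degree are
spanned by the six operators that occur in the definition of $\square$, and none
has degree zero. The Weyl element of $SL(2,\CC)$ exchanges positive and negative
degrees, and on each bidegree it is a multiple of the Hodge star. So those of
negative degree impose the same conditions as the six adjoints, and the common
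kernel is $\Ke(\square)$. Apart from the basic properties of the Hodge star, we
quote only the finite dimensionality of the harmonic forms and the structure of
finite dimensional representations of $\mathfrak{sl}(2,\CC)$.

The formula for the Hodge star in Proposition \ref{weil} is a form of Weil's
identity \cite{Weil}. Its interpretation through the Weyl element goes back to
Hecht, see \cite[Chapter V]{We}, and the reduction to dimension one follows
\cite{Huy,An}. In the K\"ahler case it is well known that $d$ can be treated as
a highest weight vector in the algebra of operators; see \cite[Chapter 30]{OV},
and the notes \cite{Sch} for a proof of the K\"ahler identities by
representation theory. We claim nothing new in that case. For $d\omega\neq0$ the
closest earlier argument is that of Wang \cite{Wa}, who computes the conjugates
of operators by the Lefschetz star explicitly. Our contribution is the degree
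count in Proposition \ref{key}, which takes the place of these computations.

\section{Hermitian Operators}

Let $(M,J,\omega)$ be a Hermitian manifold of complex dimension $n$, with
complex valued forms $\cA=\bigoplus\cA^{p,q}$. Brackets denote graded
commutators, and $\ad X=[X,\,\cdot\,]$. Put $L=\omega\wedge\cdot\,$, $\La=L^*$,
$H=[L,\La]$, and
\[
\la=[\del,L]=\del\omega\wedge\cdot\,, \qquad \tau=[\La,\la], \qquad
\cS=\{\del,\delb,\la,\lab,\tau,\taub\}.
\]
Each operator in $\cS$ has a pure bidegree, and $\cS$ is closed under
conjugation. Therefore
\[
Z=\bigcap_{\delta\in\cS}\Ke\delta
\]
is closed under conjugation and is \emph{bigraded}, i.e. it contains the
$(p,q)$-components of its elements.

The Hodge star $\star:\cA^{p,q}\to\cA^{n-q,n-p}$ is the complex linear map with
$\alpha\wedge\star\bar\beta=\langle\alpha,\beta\rangle\,\omega^n/n!$. It
commutes with conjugation, and we recall from \cite[\S1.2, \S3.1]{Huy} that
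\[
\star^2=(-1)^k \text{ on } \cA^k, \qquad \star\La=L\star, \qquad
\star L=\La\star, \qquad \del^*=-\star\delb\,\star .
\]
These give $\la^*=[\La,\del^*]=\star\lab\,\star$ and
$\tau^*=[\la^*,L]=-\star\taub\,\star$. Together with the conjugate equations,
they show
\begin{equation}\label{adj}
\Ke\delta^*=\star\Ke\bar\delta \qquad \text{for all } \delta\in\cS.
\end{equation}

Since $L$ and $\La$ are nilpotent, the \emph{Weyl element}
\[
w=e^{L}e^{-\La}e^{L}
\]
is a well defined invertible operator on $\cA$. The following classical
statement is the only local calculation that we need.

\begin{prop}\label{weil}
On $\cA^{p,q}$, with $k=p+q$, we have
\[
H=k-n \qquad\text{and}\qquad \star=(-1)^{k(k+1)/2}\,i^{\,p-q}\,w.
\]
In particular, $w$ maps $\cA^k$ onto $\cA^{2n-k}$, and $wZ=\star Z$.
\end{prop}

\begin{proof}
At a point, choose orthonormal $(1,0)$-covectors $\theta_1,\dots,\theta_n$, so
that $\omega=\sum\omega_j$ with $\omega_j=i\theta_j\wedge\bar\theta_j$. The
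exterior algebra is the tensor product of the $n$ algebras with orthonormal
bases $1,\theta_j,\bar\theta_j,\omega_j$. On the $j$-th factor, the operators of
the one dimensional case are
\[
\arraycolsep=8pt\def\arraystretch{1.25}
\begin{array}{|c|cccc|}
\hline
        & 1        & \theta_j   & \bar\theta_j  & \omega_j \\\hline
L_j     & \omega_j & 0          & 0             & 0        \\
\La_j   & 0        & 0          & 0             & 1        \\
H_j     & -1       & 0          & 0             & \omega_j \\
w_j     & \omega_j & \theta_j   & \bar\theta_j  & -1       \\
\star_j & \omega_j & -i\theta_j & i\bar\theta_j & 1        \\\hline
\end{array}
\]
so both formulas hold for $n=1$. In general $L=\sum L_j$ and $\La=\sum\La_j$,
and terms with different indices commute. Hence $H=\sum H_j=k-n$ and
$w=w_1\otimes\dots\otimes w_n$. If $\eta_j$ has degree $k_j$ and lies in the
$j$-th factor, then the definition of $\star$ gives
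\[
\star(\eta_1\wedge\dots\wedge\eta_n)
=(-1)^{\sum_{j<l}k_jk_l}\,\star_1\eta_1\wedge\dots\wedge\star_n\eta_n .
\]
The second formula follows, since
$k(k+1)/2=\sum_jk_j(k_j+1)/2+\sum_{j<l}k_jk_l$. Finally, $wZ=\star Z$ because
$Z$ is bigraded.
\end{proof}

Thus $[H,T]=mT$ for every operator $T$ of degree $m$. In particular $L,\La,H$
satisfy the relations of $\mathfrak{sl}(2,\CC)$. We now consider the space of
operators
\[
\cD=\operatorname{span}_\CC\big\{(\ad\La)^j\delta \;:\; j\geq0,\
\delta=\del,\delb,\la,\lab\big\}.
\]

\begin{prop}\label{key}
The common kernel of the operators in $\cD$ is $Z\cap wZ$, and it is preserved
by $L$ and $\La$.
\end{prop}

\begin{proof}
By definition $\cD$ is stable under $\ad\La$. It is also stable under $\ad L$.
This follows by induction on $j$ from $[L,\del]=-\la$ and $[L,\la]=0$, their
conjugates, and the Jacobi identity
\[
[L,[\La,T]]=(\deg T)\,T+[\La,[L,T]].
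\]
So if $\cD$ annihilates $\eta$, then $TL\eta=LT\eta-[L,T]\eta=0$ for all
$T\in\cD$, and likewise $T\La\eta=0$. This proves the second claim.

The operators $(\ad\La)^j\del$ and $(\ad\La)^j\la$ have degrees $1-2j$ and
$3-2j$. These are never zero, and they are positive only for $\del$, $\la$ and
$[\La,\la]=\tau$. The same holds for the conjugates. Hence $\cD$ is the sum of
its parts $\cD_+$ and $\cD_-$ of positive and negative degree, and $\cD_+$ is
spanned by $\cS$.

The map $T\mapsto wTw^{-1}$ equals $e^{\ad L}e^{-\ad\La}e^{\ad L}$, where all
three series are finite, so it maps $\cD$ onto itself. It changes the sign of
the degree, because $w\cA^k=\cA^{2n-k}$. Therefore $\cD_-=w\,\cD_+w^{-1}$. The
common kernel of $\cD_+$ is $Z$, and so that of $\cD_-$ is $wZ$.
\end{proof}

\section{Harmonic Symmetries}

From now on $M$ is compact. With $\Delta_\delta=\delta\delta^*+\delta^*\delta$,
Wilson's operator is
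\[
\square=\Delta_\del+\Delta_\delb+\Delta_\tau+\Delta_\taub+\Delta_\la+\Delta_\lab .
\]
We write $\square^{p,q}$ for its restriction to $\cA^{p,q}$.

\begin{thm}[Wilson]\label{main}
On a compact Hermitian manifold of complex dimension $n$, the kernel of
$\square$ splits orthogonally by type:
\[
\Ke(\square)\cap\cA^k=\bigoplus_{p+q=k}\Ke(\square^{p,q}),
\qquad 0\leq k\leq2n.
\]
For $0\leq p,q\leq n$, the summands are related as follows.
\begin{enumerate}
\item \emph{(Complex conjugation)}.
$\Ke(\square^{p,q})=\overline{\Ke(\square^{q,p})}$.
\item \emph{(Hodge duality)}.
$\star$ maps $\Ke(\square^{p,q})$ isomorphically onto $\Ke(\square^{n-q,n-p})$.
\item \emph{(Serre duality)}.
$\Ke(\square^{p,q})\cong\Ke(\square^{n-p,n-q})$.
\end{enumerate}
The space $\Ke(\square)=\bigoplus_{p,q}\Ke(\square^{p,q})$ is a finite
dimensional representation of $\mathfrak{sl}(2,\CC)$ under $L,\La,H$, and
\[
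L^{n-k}:\Ke(\square^{p,k-p})\longrightarrow\Ke(\square^{p+n-k,n-p})
\]
is an isomorphism whenever $0\leq p\leq k\leq n$.
\end{thm}

\begin{proof}
In the $L^2$ inner product,
$(\square\eta,\eta)=\sum_{\delta\in\cS}
\big(\|\delta\eta\|^2+\|\delta^*\eta\|^2\big)$.
So \eqref{adj} and Proposition \ref{weil} give
\begin{equation}\label{ker}
\Ke(\square)=Z\cap\star Z=Z\cap wZ.
\end{equation}
The space $Z\cap\star Z$ is bigraded, and is preserved by conjugation and by
$\star$. Since distinct bidegrees are orthogonal, this proves the splitting, (1)
and (2). Combining (1) and (2) gives (3).

By Proposition \ref{key}, the space $Z\cap wZ$ is preserved by $L$ and $\La$,
and hence by $H$. It is finite dimensional, because its elements are annihilated
by $d$ and $d^*$ and $M$ is compact. In any finite dimensional representation of
$\mathfrak{sl}(2,\CC)$ and for any $m\geq0$, the operator $L^m$ maps the
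$(-m)$-eigenspace of $H$ isomorphically onto the $m$-eigenspace
\cite[Chapter V]{We}. Thus $L^{n-k}$ maps $\Ke(\square)\cap\cA^k$ isomorphically
onto $\Ke(\square)\cap\cA^{2n-k}$. It has bidegree $(n-k,n-k)$, so it is an
isomorphism on each summand.
\end{proof}

The proof also yields a description of $\Ke(\square)$ in which no adjoint of an
operator in $\cS$ appears. The zero-order part of its second statement was
deduced from Demailly's identities by Huang \cite[\S2.1]{Hu}.

\begin{cor}
The kernel of $\square$ is the largest bigraded space of closed forms that is
preserved by $L$ and $\La$. A form $\alpha\in\cA^{p,q}$ with $\La\alpha=0$ lies
in $\Ke(\square)$ if and only if $d\alpha=0$ and $d\omega\wedge\alpha=0$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\Ke(\square)$ is such a space. If $U$ is another, then
$\del$ and $\delb$ vanish on $U$, and hence so do their iterated commutators
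with $L$ and $\La$. So $\cD$ vanishes on $U$, and $U\subseteq\Ke(\square)$ by
Proposition \ref{key} and \eqref{ker}.

The two conditions on $\alpha$ are necessary, since $d=\del+\delb$ and
$d\omega\wedge\cdot=\la+\lab$. If they hold, then all the forms $L^j\alpha$ are
closed by the Leibniz rule. Since $\La\alpha=0$, the form $\La L^j\alpha$ is a
multiple of $L^{j-1}\alpha$ for $j\geq1$. So the first statement applies to the
span of the $L^j\alpha$.
\end{proof}

We end by noting that the equation $\del^2=0$ was never used. On a compact
almost Hermitian manifold, $d$ has four components $\delta$ of pure bidegree.
Each is a derivation of degree one with $\delta^*=-\star\bar\delta\,\star$. Let
$\cS$ consist of the twelve operators $\delta$, $[\delta,L]$ and
$[\La,[\delta,L]]$, and define $\cD$ from the first eight of them. Then the same
proof gives Theorem \ref{main} for the sum of the twelve Laplacians. For
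$d\omega=0$ these are the dualities of Cirici and Wilson \cite{CWAK}.

\end{document}
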